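# The schedule alone is PSPACE-complete: block-parallel cycles and the throughput of synchronous dataflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrot, Sené and Tapin proved that Boolean networks under block-parallel schedules are PSPACE-hard to analyse, by placing an arbitrary circuit in the local functions. We show that no circuit is needed. Take a directed cycle in which every automaton copies its predecessor, and let the schedule be the only input. We determine all limit dynamics that can occur, and prove that every nontrivial property of them is PSPACE-hard. In particular, it is PSPACE-complete to decide whether a schedule creates a fixed point. So is deciding whether two schedules are equivalent on the cycle.

The same construction settles the complexity of the throughput problem for synchronous dataflow graphs (timed weighted event graphs). It is PSPACE-complete, even with unary numbers and unit durations. Finally, we solve the open problem of Perrot, Sené and Tapin on recognising the identity: it is PSPACE-complete, already for linear networks.

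## 1. Introduction

### 1.1 Setting and previous results

**Block-parallel networks.** A *Boolean network* is a map $f:\{0,1\}^n\to\{0,1\}^n$. Updating automaton $i$ replaces $x_i$ by $f_i(x)$. A *block-parallel schedule* $\mu$ partitions $\{0,\dots,n-1\}$ into sequences called *o-blocks*. The automaton in position $j\in\{0,\dots,p-1\}$ of an o-block of size $p$ is updated at the substeps $t\equiv j\pmod p$. Updates within a substep are simultaneous.

One *step* $f_\mu$ consists of the substeps $0,\dots,L-1$, where $L$ is the least common multiple of the o-block sizes. The *limit dynamics* is the restriction of $f_\mu$ to its periodic points, up to isomorphism.

For $\varepsilon\in\{0,1\}$, the *cycle* $C_n^\varepsilon$ is the network
$$f_0(x)=x_{n-1}\oplus\varepsilon,\qquad f_i(x)=x_{i-1}\quad(0<i<n).$$
It is *positive* if $\varepsilon=0$ and *negative* if $\varepsilon=1$.

Perrot, Sené and Tapin [12] proved PSPACE-completeness for problems on images, fixed points and limit cycles of $f_\mu$. Their reductions put the computation in the local functions, and use the schedule only to make $L$ exponential. They ask:

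- What causes a schedule to create new fixed points?
- How do cycles behave under block-parallel schedules?
- Is there an analogue of the update digraphs [1] used to recognise equivalent block-sequential schedules?
- What is the complexity of deciding whether $f_\mu$ is the identity? They prove that it is coNP-hard, ModP-hard and in PSPACE.

The second and third questions go back to Demongeot and Sené [8]. Under block-sequential schedules, a cycle reduces to a parallel cycle of no greater length [9]. Under block-parallel schedules, the best results we know are exhaustive counts for $n\le 11$ and families of schedules creating exponentially many fixed points [13]. We know of no earlier classification or hardness result for cycles.

**Synchronous dataflow.** A *synchronous dataflow (SDF) graph* [11] is a digraph of actors and channels. A channel $u\to v$ holds some initial tokens and has two positive integer rates $\alpha,\beta$. A firing of $v$ removes $\beta$ tokens when it starts, and a firing of $u$ adds $\alpha$ tokens when it ends. Each actor has a positive integer duration.

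The graph is *consistent* if some positive integer vector $\kappa$ satisfies $\kappa_u\alpha=\kappa_v\beta$ on every channel. It is *live* if all actors can fire forever. The *throughput* of an actor is its long-run number of firings per time unit when all firings start as early as possible. Two conventions are in use: firings of one actor may overlap, or they may not.

The complexities of liveness and of throughput were long-standing open problems, stated in particular by Marchetti and Munier-Kordon; see the account in [6]. Best, Devillers, Jančar and Ošťádal [6] recently proved that liveness is coNP-complete in the strong sense, already on rings. This makes it coNP-hard to decide whether the throughput is positive, which is the best previous lower bound we know.

### 1.2 Results

All reductions are polynomial-time many-one reductions from the truth of quantified Boolean formulas (QBFs), which is PSPACE-complete [16]. We freely use that PSPACE is closed under complement.

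A *type* is a pair $(m,e)$ with $m\ge1$ and $e\in\mathbb Z/2m\mathbb Z$.

**Theorem 1.** Every block-parallel schedule $\mu$ has a type, computable in polynomial space, such that the following hold.

(a) If $\mu$ has type $(m,e)$, then for both signs the limit dynamics of $C_n^\varepsilon$ under $\mu$ is isomorphic to the $e$-th iterate of the map $C_m^\varepsilon$.

(b) For any two types $\tau_0,\tau_1$, a polynomial-time algorithm turns a QBF $\Phi$ into a schedule whose type is $\tau_1$ if $\Phi$ is true and $\tau_0$ otherwise.

Consequently, for each sign, **every property of the limit dynamics of the cycle either has the same answer for all schedules or is PSPACE-hard.**

For example, the following questions about $\mu$ are PSPACE-complete.

| Question | $\tau_0$ | $\tau_1$ |
|---|---|---|
| Does the positive cycle have a fixed point other than $0^n$ and $1^n$? | $(1,0)$ | $(2,0)$ |
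| Does every orbit of the positive cycle reach a fixed point? | $(2,1)$ | $(1,0)$ |
| Does the negative cycle have a fixed point? | $(1,1)$ | $(1,0)$ |

**Theorem 2.** Let $\sigma_n=\{(0,1,\dots,n-1)\}$ be the sequential schedule. Given $\mu$, each of the following is PSPACE-complete to decide:

1. whether one step of the positive cycle from $0^{n-1}1$ gives a configuration with first bit $1$;
2. whether $f_\mu=f_{\sigma_n}$ for the positive cycle $f$;
3. whether $f_\mu=f_{\sigma_n}$ for every Boolean network $f$ whose interaction graph is $0\to1\to\dots\to n-1\to0$.

Thus, unless P = PSPACE, no efficiently computable analogue of the update digraph characterises the equivalence of schedules on a given interaction graph.

Some feedback is necessary for such hardness. An acyclic network reaches its unique fixed point within $n^2$ substeps, so its step is computable in polynomial time.

**Theorem 3.** Under either convention, it is PSPACE-complete to decide whether the throughput of a given actor in a strongly connected consistent SDF graph exceeds a given rational number. Hardness holds for live graphs with unit durations and all numbers written in unary. If firings may overlap, it holds for a single ring in which every actor produces as many tokens as it consumes.

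**Theorem 4.** Deciding whether $f_\mu$ is the identity is PSPACE-complete, even if all local functions are linear over $\mathbb F_2$.

### 1.3 Method

Following a bit backwards around the cycle gives an order-preserving map of time, composed of roundings to residue classes. We show that a short composition of roundings can evaluate a formula in the binary digits of the current time. Its iterates can therefore execute an exponentially long order-preserving program, and such programs can evaluate QBFs.

Several ingredients have precedents:

- Cai and Furst [7] expressed PSPACE by exponentially long programs of small width.
- Göller and Lohrey [10] accessed such programs through the residues of a counter.
- Barrington, Lu, Miltersen and Skyum [3] related formula depth to the width of planar programs.
- Alternating small moduli with one larger prime is also the gadget of [6].
- Section 8 uses the commutator method of Barrington [2] and of Ben-Or and Cleve [5].

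We write $[A]\in\{0,1\}$ for the truth value of $A$. Intervals consist of integers. Words of maps are applied from left to right, while $\circ$ has its usual meaning.

## 2. Cycles and roundings

### 2.1 The return map, and proof of Theorem 1(a)

Extend the schedule periodically to all substeps $t\in\mathbb Z$, and let $x(t)$ be the configuration just before substep $t$. We use reversed time $u=-t$. Let $\nu_i(u)$ be the least $u'>u$ such that automaton $i$ is updated at substep $-u'$. A sequence $(x(t))_{t\in\mathbb Z}$ is a run of the network exactly when
$$x_i(-u)=f_i\big(x(-\nu_i(u))\big)\qquad\text{for all }i,u.\tag{1}$$

The *return map* is $G=\nu_0\circ\nu_1\circ\dots\circ\nu_{n-1}$. It is nondecreasing, and it satisfies $G(u)>u$ and $G(u+L)=G(u)+L$. Put $y(u)=x_{n-1}(-u)$. For the cycle, (1) gives
$$x_i(-u)=y\big(\nu_0\circ\dots\circ\nu_i(u)\big)\oplus\varepsilon,\qquad y(u)=y(G(u))\oplus\varepsilon.\tag{2}$$
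Conversely, any $y:\mathbb Z\to\{0,1\}$ satisfying the second equation defines a run through the first.

Let $X$ be the set of integers whose residue modulo $L$ is a periodic point of $G$ modulo $L$. This set is nonempty and invariant under translation by $L$. Enumerate it increasingly as $(\xi_j)_{j\in\mathbb Z}$. The map $G$ permutes the residues of $X$ and commutes with translation by $L$, so it is an increasing bijection of $X$. Hence there are integers $m,e\ge1$ with
$$G(\xi_j)=\xi_{j+m},\qquad \xi_j+L=\xi_{j+e}.$$
We define the *type* of $\mu$ to be $(m,e\bmod 2m)$. Membership in $X$ is decidable in polynomial space by iterating $G$. So $m=|X\cap[\xi_0,G(\xi_0))|$ and $e=|X\cap[0,L)|$ are computable in polynomial space.

In a two-sided run, every $x(jL)$ has an infinite backward orbit and is therefore periodic. Since $f_\mu$ permutes its periodic points, two-sided runs correspond bijectively to periodic points.

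Every orbit of $G$ enters $X$. So a solution of $y=(y\circ G)\oplus\varepsilon$ on $X$ extends uniquely to $\mathbb Z$. Periodic points thus correspond to sequences $y_j=y(\xi_j)$ satisfying $y_j=y_{j+m}\oplus\varepsilon$, and one step replaces $y_j$ by $y_{j-e}$. Such a sequence is freely determined by $(y_0,\dots,y_{m-1})$. In these coordinates, replacing $y_j$ by $y_{j-1}$ is the map $C_m^\varepsilon$, whose order divides $2m$. This proves Theorem 1(a). ∎

### 2.2 Roundings give schedules

The *rounding* $\lceil u\rceil_{a,p}$ is the least integer that is at least $u$ and congruent to $a$ modulo $p$. A *chain* is a word of roundings and translations. Its *cost* is the sum of its moduli and of the absolute values of its translations. The identity
$$\lceil u+c\rceil_{a+c,p}=\lceil u\rceil_{a,p}+c\tag{3}$$
lets us move all translations to the end without changing the moduli.

**Lemma 5.** If a chain $C$ has cost at most $E$, then $u\mapsto C(u)+E$ is the return map of a schedule on at most $2E$ automata. Its o-block sizes are the moduli of $C$ and possibly some 1's. It can be constructed in time polynomial in $E$ and the length of the description of $C$.

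*Proof.* Write $C(u)+E=\rho(u)+n$, where $\rho$ is a word of roundings with parameters $(a_1,p_1),(a_2,p_2),\dots$. Then $\sum p_i\le n\le2E$. Append roundings of modulus 1 until $\sum p_i=n$. Cut the automata into consecutive intervals of sizes $p_1,p_2,\dots$, going down from automaton $n-1$.

Given an interval $\{v,\dots,v+p-1\}$ and an integer $a$, form an o-block with $v+j$ in position $(j-a)\bmod p$. Then $\nu_{v+p-1}(u)=\lceil u\rceil_{a,p}+1$, and each of $\nu_{v+p-2},\dots,\nu_v$ in turn adds 1. So this interval contributes the map $u\mapsto\lceil u\rceil_{a,p}+p$.

For the $i$-th interval choose $a=a_i+p_1+\dots+p_{i-1}$. By (3), the return map is $\rho+n$. ∎

## 3. Evaluating formulas with order-preserving maps

Fix a period $\Delta$. For $|a-b|<\Delta$, the *sweep* $\langle a\to b\rangle$ sends $j+t\Delta$ to $b+t\Delta$, for every $t\in\mathbb Z$ and every $j$ between $a$ and $b$ inclusive. It fixes all other integers. Put
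$$O_h=\langle1\to h\rangle\,\langle-1\to-h\rangle .$$

Consider a formula with binary gates $\wedge,\vee$ and with truth values at its leaves. A leaf has height 1, and a gate has height one more than its higher child. Define a word of sweeps $W$ as follows. For a true leaf it is $\langle0\to1\rangle$, and for a false leaf it is $\langle0\to-1\rangle$. For a gate of height $h$,
$$
\begin{aligned}
W(\varphi\wedge\psi)&=W(\varphi)\;O_{h-1}\;\langle h-1\to0\rangle\;W(\psi)\;O_h,\\
W(\varphi\vee\psi)&=W(\varphi)\;O_{h-1}\;\langle 1-h\to0\rangle\;W(\psi)\;O_h.
\end{aligned}
$$

**Lemma 6.** Let $\varphi$ have height $h$ and let $\Delta>2h$. Then $W(\varphi)$ sends $0$ to $h$ if $\varphi$ is true and to $-h$ otherwise. It fixes every integer outside $[1-h,h-1]+\Delta\mathbb Z$.

*Proof.* The last assertion holds for each sweep in the word. We prove the first by induction, the case of a leaf being clear.

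For $\varphi\wedge\psi$, the prefix $W(\varphi)O_{h-1}$ sends $0$ to $h-1$ or $1-h$, according to the value of $\varphi$. If $\varphi$ is true, the point is reset to $0$, and $W(\psi)O_h$ sends it to $\pm h$ according to the value of $\psi$. If $\varphi$ is false, the point $1-h$ is fixed by the reset and by $W(\psi)$, and $O_h$ sends it to $-h$. Disjunction is symmetric. ∎

A *loop program* has Boolean variables $z_1,\dots,z_N$ and a list of instructions "if $\psi(z)$, apply $\theta$". Here the guard $\psi$ is a Boolean formula and $\theta$ is a map. The program runs through its list once for each $z=0,\dots,2^N-1$, with $z_1$ the least significant bit. It computes the composition of the maps applied.

Its *size* is the sum of $N$, the number of instructions and the sizes of the guards. Any fixed number of loop programs can be concatenated with polynomial size. To do so, let new high-order variables select the program, and let each program require its unused variables to be zero.

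A QBF $\Phi=Q_Nz_N\cdots Q_1z_1\,\psi(z)$ unfolds into a complete binary formula of height $N+1$. This defines $W(\Phi)$.

**Lemma 7.** The word $W(\Phi)$ is executed by a loop program constructible in polynomial time.

*Proof.* First apply $\langle0\to1\rangle$ if $\psi(z)$, and $\langle0\to-1\rangle$ if $\neg\psi(z)$. Then, for $i=1,\dots,N$:

- if $z_1=\dots=z_i=1$, apply $O_{i+1}$;
- if $z_1=\dots=z_{i-1}=1$ and $z_i=0$, apply $O_i\langle i\to0\rangle$ when $Q_i=\forall$, and $O_i\langle-i\to0\rangle$ when $Q_i=\exists$.

A gate for $z_i$ has height $i+1$. The two conditions say that the current leaf completes its second child or its first child, respectively. So these are exactly the letters following that leaf in $W(\Phi)$. ∎

## 4. A chain can evaluate a formula in its argument

Let $M$ be the product of the first $s$ primes. A *test* on an integer $k$ is a condition "$k\bmod p\in S$", with $p\mid M$ prime and $S\subseteq\mathbb Z/p\mathbb Z$. A *residue formula* is a formula over $\wedge,\vee$ whose leaves are tests. By De Morgan's laws, residue formulas are closed under negation, with the same size and height.

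The next lemma is standard; compare [4].

**Lemma 8.** For every divisor $M'$ of $M$, residue formulas for the binary digits of $k\bmod M'$ can be constructed in time $s^{O(1)}$.

*Proof.* Let $c_p$, for $p\mid M'$, be the Chinese remainder idempotents. Then
$$k\equiv\sum_{p\mid M'}(c_pk\bmod M')\pmod{M'}.$$
The summand for $p$ depends only on $k\bmod p$, so each of its bits is a test. Carry-save addition computes the sum in depth $O(\log s)$. Subtract each of $0,M',\dots,(s-1)M'$ in parallel and select the difference lying in $[0,M')$. This also takes depth $O(\log s)$. A circuit of this depth and of fan-in two unfolds into a formula of polynomial size. ∎

**Lemma 9.** Given residue formulas $\varphi^+,\varphi^-$, let $\gamma$ be the map $k\mapsto k+[\varphi^+(k)]$ followed by $k\mapsto k-[\varphi^-(k)]$. One can construct an integer $U$ and a chain computing
$$u\longmapsto U\,\gamma(\lceil u/U\rceil),$$
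whose moduli are at most $U$ and have least common multiple $UM$. The running time, $U$ and the cost are polynomial in $s$ and the sizes of the formulas.

*Proof.* By conjoining true tests to $\varphi^+$, assume that every prime of $M$ occurs in it. Let $h$ be the larger of the two heights, and put $K=2h+1$. Choose a prime $q$ with $Kp_{\max}<q\le2Kp_{\max}$, where $p_{\max}$ is the largest prime of $M$. Put $U=qK$.

*Unit moves.* Represent an integer $j$ by $qj$. Let $2\le P<q$ and $r\in\mathbb Z$. The chain
$$\lceil\cdot\rceil_{qr-1,\,P},\quad\text{add }2-P,\quad\lceil\cdot\rceil_{0,q}$$
implements $j\mapsto j+[j\equiv r\bmod P]$. Indeed, the first rounding adds a number in $[0,P-1]$. Since $q$ is invertible modulo $P$, this number is $P-1$ exactly when $j\equiv r$. After the translation, the offset from $qj$ is 1 in that case, and lies in $(-q,0]$ otherwise.

Similarly, the chain
$$\lceil\cdot\rceil_{qr,\,P},\quad\lceil\cdot\rceil_{0,q},\quad\text{add }-q$$
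implements $j\mapsto j-[j\equiv r\bmod P]$, because its first rounding adds 0 exactly when $j\equiv r$.

*Formulas.* A sweep $\langle a\to b\rangle$ of period $K$ is a word of unit moves modulo $K$, one for each residue from $a$ towards $b$, excluding $b$.

For a leaf "$k\bmod p\in S$", perform a unit move at $Kr$ modulo $Kp$ for each $r\in[0,p)$, upwards if $r\in S$ and downwards otherwise. This sends $Kk$ to $Kk+1$ or $Kk-1$ according to the test, and fixes all non-multiples of $K$.

Implement the letters of $W(\varphi)$ in this way. Each interval $Kk+[-h,h]$ is preserved, and on it every leaf acts according to its value at $k$. By Lemma 6, the point $Kk$ ends in $Kk+[1,h]$ if $\varphi(k)$ holds, and in $Kk+[-h,-1]$ otherwise. Appending $\lceil\cdot\rceil_{0,U}$ therefore gives a chain that sends $Uk$ to $U(k+[\varphi(k)])$.

The required chain consists of $\lceil\cdot\rceil_{0,U}$, the chain for $\varphi^+$, the chain for $\neg\varphi^-$, and translation by $-U$. Its moduli are $q$, $K$, $U$ and all $Kp$ with $p\mid M$. Their least common multiple is $qKM$. ∎

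## 5. Schedules execute loop programs

Lemma 5 forces a translation at least as large as the cost of the chain. We use this translation as the period of the sweeps.

**Proposition 10.** For every sufficiently large $s$, one can compute in time $s^{O(1)}$ integers $D$ and $M=TD$, with $s\le D\le s^{O(1)}$ and $T\ge3$ odd, that have the following property.

Take any loop program of size at most $s$ whose maps are sweeps of period $D$, and let $H:\mathbb Z\to\mathbb Z$ be the map it computes. In time $s^{O(1)}$ one can construct a schedule and an integer $U\le s^{O(1)}$ such that $L=UM$, all o-blocks have size at most $U$, and the return map is
$$G(u)=U\,g(\lceil u/U\rceil).$$
Here $g(k+M)=g(k)+M$, and:

(a) $g(k)=k+D$ whenever $|k|\le2D$;

(b) if $|k|\le2D$ and $t$ is an integer with $|H(k)+tD-M|\le2D$, then $t>0$ and $g^t(k)=H(k)+tD$.

*Proof.* Let $M$ be the product of the first $5s$ primes and let $\Lambda=2^{2s+4}$. For the moment, let $D$ be any product of an initial segment of the primes with $2\le D\le2^s$. Then $T=M/D$ is an odd integer greater than 1, and $\Lambda\ge16D^2$.

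*Laying out the program.* Pad the list with identity maps so that its length $J\le2s$ is a power of two. Cut $[0,M)$ into consecutive *slots* of length $\Lambda$, numbered from 0; the last may be shorter.

For $0\le z<2^N$ and $0\le i<J$, slot $2(Jz+i)+1$ carries the sweep of instruction $i$ if its guard holds at $z$. All other slots are *idle*. Extend this layout with period $M$. Since
$$(2J\cdot2^N+1)\Lambda\le2^{5s}\le M,$$
all of $[-\Lambda,\Lambda)+M\mathbb Z$ is idle.

Put $\delta(k)=1$ if the sweep of the slot containing $k$ moves $k$ upwards, $\delta(k)=-1$ if it moves $k$ downwards, and $\delta(k)=0$ otherwise. Define
$$g(k)=k+D+\delta(k).$$
Then (a) holds.

*Constructing the schedule.* The slot number, and hence $z$ and $i$, are fields of the binary expansion of $k\bmod M$. Whether a given sweep moves $k$ is decided by comparing $k\bmod D$ with two constants. So Lemma 8 gives residue formulas $\varphi^+$ and $\varphi^-$ for $\delta(k)=1$ and $\delta(k)=-1$. Their sizes are bounded by a polynomial in $s$ that does not depend on $D$.

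Non-idle slots are never adjacent, so $\delta(k)=1$ implies $\delta(k+1)\ne-1$. Hence the map $\gamma$ of Lemma 9 is $k\mapsto k+\delta(k)$. The cost of its chain is at most a fixed polynomial $B(s)\ge s$, again independent of $D$ and of the program.

Now choose $D$ to be the least product of an initial segment of the primes that is at least $B(s)$. The preceding product $D'$ is less than $B(s)$, and by Euclid's argument the next prime is at most $D'+1$. Thus $D\le B(s)^2$, which is at most $2^s$ for large $s$. Lemma 5 with $E=UD$ gives the schedule.

*Proof of (b).* Put $k_t=g^t(k)$ and $\lambda_t=k_t-tD$. Then
$$\lambda_t\equiv k_t\pmod D,\qquad\lambda_{t+1}=\lambda_t+\delta(k_t).$$
The orbit increases by between 1 and $D+1$ at each iteration, so it has at least $D$ points in every full slot that it crosses.

In a slot carrying $\langle a\to b\rangle$, the number $\lambda_t$ moves one unit in the direction of the sweep as long as the sweep does not fix it. It reaches its image after at most $|a-b|<D$ iterations and then stays there. So crossing a slot applies exactly that slot's sweep to $\lambda_t$.

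The orbit crosses the slots in program order. It therefore enters $[M-\Lambda,M+\Lambda)$ with $\lambda_t=H(k)$, at a point no larger than $M-\Lambda+D$. It then crosses this idle interval in steps of $D$, which gives (b). ∎

## 6. Hardness for cycles

### 6.1 Conditional moves

Let $\Phi$ have $N$ variables, put $h=N+1$, and fix $w\ge2$. The sizes of the programs below do not depend on the period $D$. We apply Proposition 10 with $s$ at least the size of the program and at least $w(h+1)$. Define *posts*
$$\pi_i=i(h+1)\quad(0\le i<w),\qquad\pi_{i+w}=\pi_i+D.$$
Consecutive posts are more than $h$ apart.

Let $\mathrm{Up}$ be the word of sweeps $\langle\pi_i+1\to\pi_{i+1}\rangle$ for $0\le i<w$. It sends every integer to the least post at or above it. Let $\mathrm{Move}_\Phi(i)$ be the program of Lemma 7, with all sweeps translated by $\pi_i$, followed by $\mathrm{Up}$. By Lemma 6:

- if $\Phi$ is false, $\mathrm{Move}_\Phi(i)$ fixes every post;
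- if $\Phi$ is true, it sends $\pi_j$ to $\pi_{j+1}$ for $j\equiv i\pmod w$, and fixes the other posts.

### 6.2 Proof of Theorem 1(b)

Take $w$ larger than the first components of $\tau_0$ and $\tau_1$. For either of these types $\tau=(m,e)$, choose $d\in[0,2m)$ with $d\equiv m-e\pmod{2m}$. Define
$$\eta_{j+tm}=\pi_{j+tw}\qquad(0\le j<m,\ t\in\mathbb Z).$$

Let $A$ be the sequence of moves $\mathrm{Move}_\Phi(i)$ for $i=m-1,m-2,\dots,0$. Let $Z$ be the sequence for $i=m,m+1,\dots,w-1$. Put
$$P_\Phi(\tau)=Z\,(AZ)^d.$$
If $\Phi$ is false, this program fixes all posts. If $\Phi$ is true, then $Z$ maps the posts onto $\{\eta_j\}$ and fixes each $\eta_j$, while $AZ$ sends $\eta_j$ to $\eta_{j+1}$.

Apply Proposition 10 to
$$\mathrm{Up}\;\;P_\Phi(\tau_1)\;\;P_{\neg\Phi}(\tau_0).$$
This concatenates a fixed number of programs of polynomial size. From now on, let $m,e,d,\eta$ refer to the type selected by the truth value of $\Phi$. The computed map $H$ has image $\{\eta_j\}$ and satisfies $H(\eta_j)=\eta_{j+d}$.

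It remains to find the type of the schedule. The set $X$ for $(G,L)$ is $U$ times the corresponding set for $(g,M)$, so we work with the latter.

By (a) and (b), the orbit of $k\in[0,D)$ next meets $[0,D)+M\mathbb Z$ at $M+(H(k)\bmod D)$. Hence
$$X\cap[0,D)=\{\eta_0,\dots,\eta_{m-1}\}.$$
Number $X$ so that $\xi_0=0$. Since $g(0)=D$, the first component of the type is $m$. By (a), $\xi_j=\eta_j$ for $0\le j<2m$. By (b),
$$\xi_{mT}=g^T(0)=\eta_d+M=\xi_d+M.$$
So the second component is $mT-d$. As $T$ is odd, this is congruent to $m-d\equiv e$ modulo $2m$.

For the last assertion of Theorem 1, take $\tau_0$ and $\tau_1$ to be the types of two schedules on which the property differs. ∎

### 6.3 Proof of Theorem 2

All three problems are in PSPACE by simulation. A network in item 3 has local functions $x_{i-1}\oplus c_i$. Complementing suitable coordinates turns it into $C_n^0$ or $C_n^1$, independently of the schedule. So it suffices to consider these two networks.

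Take $w=2$ and apply Proposition 10 to $\langle1\to D\rangle\,\mathrm{Move}_\Phi(0)$. With $b=[\Phi]$, we have $H(k)=D+\pi_b$ for all $k\in[1,D]$.

Run one step from time $-L$ to time 0, starting from an arbitrary configuration. Equations (1) and (2) hold whenever all times involved lie in $[-L,0]$. For every $i$ they give $x_i(0)=y(u_i)\oplus\varepsilon$, where $1\le u_i\le G(0)=UD$. By (b),
$$G^{T-2}(u_i)=u^*:=U(M-D+\pi_b).$$
Since $T-1$ is even, it follows that $x_i(0)=y(u^*)$ for every $i$. By (a) and periodicity, $G(u^*)=L+U\pi_b$.

If $\Phi$ is false, then $G(u^*)=L$. Every automaton ends in state $x_{n-1}(-L)\oplus\varepsilon$, exactly as under $\sigma_n$.

If $\Phi$ is true, take $\varepsilon=0$ and trace $y(u^*)$ backwards through $\nu_{n-1},\nu_{n-2},\dots,\nu_0$. The first application gives at most $u^*+U\le L$, and the last gives $G(u^*)>L$. Let $\nu_v$ be the first application whose result exceeds $L$. Then $v\ne n-1$, and the traced value is the initial state of automaton $v$. So every automaton ends in state $x_v(-L)$.

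Thus $\mu$ and $\sigma_n$ agree for both signs if $\Phi$ is false. On the positive cycle, the image of $0^{n-1}1$ is $1^n$ if $\Phi$ is false and $0^n$ if $\Phi$ is true. This proves all three hardness claims. ∎

## 7. Throughput: proof of Theorem 3

**Upper bound.** Overlap is forbidden by adding to each actor a self-loop with unit rates and one token. So it suffices to treat the convention that allows overlap.

We use the standard homogeneous expansion [15]. For the least vector $\kappa$ witnessing consistency, the expansion has $\kappa_v$ copies of each actor $v$. The throughput of $v$ is $\kappa_v$ times the minimum, over the cycles of the expansion, of the number of tokens divided by the total duration.

The entries of $\kappa$ have polynomial bit length, and the arcs of the expansion and their tokens are given by elementary arithmetic. A nondeterministic machine can therefore guess a cycle arc by arc in polynomial space, keeping the two totals. This decides whether the throughput is at most the threshold. Savitch's theorem gives membership in PSPACE.

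**Rings.** Use the construction of Section 6.2 with $\tau_0=(1,1)$ and $\tau_1=(1,0)$. Then $d=[\Phi]$ and $H(0)=dD$. By Proposition 10(b), $g^{T-d}(0)=M$, so
$$\lim_{j\to\infty}\frac{g^j(0)}{j}=\frac{M}{T-d}.\tag{4}$$
This limit equals $D$ if $\Phi$ is false, and exceeds $D$ if $\Phi$ is true.

By construction, $G$ is a word of roundings $(a_1,p_1),\dots,(a_{\ell-1},p_{\ell-1})$ followed by a translation by some $c\ge0$. Take $0\le a_i<p_i$. All these numbers, and $\ell$, are polynomially bounded. Put $a_0=0$ and
$$b_i=a_{i-1}-a_i+p_i-1\quad(i<\ell),\qquad p_\ell=U,\qquad b_\ell=a_{\ell-1}+c.$$
All $b_i$ are nonnegative. For $i<\ell$,
$$p_i\lfloor(u+b_i)/p_i\rfloor=\lceil u+a_{i-1}\rceil_{a_i,p_i}-a_i .$$
Since $G$ takes values in $U\mathbb Z$, the maps $u\mapsto p_i\lfloor(u+b_i)/p_i\rfloor$ for $i=1,\dots,\ell$ compose to $G$.

Form a ring of $\ell$ actors of duration 1. Actor $i$ consumes and produces $p_i$ tokens per firing, and its input channel initially holds $b_i$ tokens. Let $F_i(t)$ be the number of its firings started at or before time $t$. With actor indices read cyclically,
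$$F_i(-1)=0,\qquad F_i(t)=\left\lfloor\frac{b_i+p_{i-1}F_{i-1}(t-1)}{p_i}\right\rfloor\quad(t\ge0).\tag{5}$$
Consequently $F_\ell(j\ell-1)=g^j(0)$. By (4), the ring is live, and the throughput of actor $\ell$ exceeds $D/\ell$ exactly when $\Phi$ is true.

**Removing overlap.** Let $R=\sum_i b_i$. Tokens are conserved in the ring, so no actor starts more than $R$ firings at once.

Replace actor $i$ by actors $(i,1),\dots,(i,R)$, each with duration 1 and with rate $Rp_i$ on all its channels. For all $\alpha,\beta\in[1,R]$, create a channel from $(i-1,\alpha)$ to $(i,\beta)$ holding
$$b_i+p_{i-1}(\alpha-1)+p_i(R-\beta)$$
tokens. The new graph is strongly connected, consistent and of polynomial size.

We claim that, with overlap allowed, the firing count of $(i,\alpha)$ is
$$F_i^\alpha(t)=\left\lfloor\frac{F_i(t)+R-\alpha}{R}\right\rfloor .$$
These numbers vanish at $t=-1$. They also satisfy $\min_\alpha\big(RF_i^\alpha(t)+\alpha-1\big)=F_i(t)$, the minimum being attained at $\alpha=1+(F_i(t)\bmod R)$. Substituting this in (5) gives
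$$F_i^\beta(t)=\min_\alpha\left\lfloor\frac{b_i+p_{i-1}(\alpha-1)+p_i(R-\beta)+Rp_{i-1}F_{i-1}^\alpha(t-1)}{Rp_i}\right\rfloor .$$
This is the firing recurrence of the new graph, which proves the claim.

Each $F_i^\alpha$ increases by at most 1 per time unit. So no firings of an actor overlap, and the two conventions give the same execution. The graph is live, and the throughput of $(\ell,1)$ exceeds $D/(R\ell)$ exactly when $\Phi$ is true. ∎

## 8. The identity problem: proof of Theorem 4

Membership in PSPACE follows by simulating one step from every configuration [12].

**A program over three registers.** Take registers $R_1,R_2,R_3$ over $\mathbb F_2$. For $a\ne b$, let $E_{ab}$ be the operation $R_a\leftarrow R_a+R_b$. If $\{a,b,c\}=\{1,2,3\}$ and $\alpha,\beta\in\{0,1\}$, then
$$(E_{ac}^\alpha E_{cb}^\beta)^2=E_{ab}^{\alpha\beta}.$$

For a formula made of NAND gates, define a word $V_{ab}$ as follows. A leaf gives the letter $E_{ab}$, executed only if the leaf is true. A gate gives
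$$V_{ab}(\varphi\text{ NAND }\psi)=V_{ac}(\varphi)\,V_{cb}(\psi)\,V_{ac}(\varphi)\,V_{cb}(\psi)\,E_{ab}.$$
By induction, $V_{ab}(\varphi)$ has product $E_{ab}^{[\varphi]}$. Its length is $O(4^h)$ for a formula of height $h$.

By inserting dummy variables, write the given QBF as $\Phi=\neg\forall z_N\cdots\neg\forall z_1\,\psi$. It unfolds into a complete NAND tree. Index the leaf letters of $V_{ab}(\Phi)$ by base-4 strings $t_N\cdots t_1$. Then:

- the assignment at a leaf is $z_i=t_i\bmod2$;
- the leaf is followed by the closing letters of those levels $i$ with $t_1=\dots=t_i=3$, in increasing order;
- the register pair at level $i$ (level 0 being the leaf) is computed from $t_N,\dots,t_{i+1}$ by an automaton with six states.

Composing the transitions of this automaton along a balanced tree gives formulas of polynomial size for the register pair. So $V_{ab}(\Phi)$ is executed by a loop program constructible in polynomial time, and so is $V_{12}(\Phi)V_{21}(\Phi)$. The product $\Pi$ of the latter is the identity if $\Phi$ is false, and has order 3 if $\Phi$ is true.

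**Reducing the guards to single residues.** Let this program have $N'$ variables, and let $M$ be the product of the first $N'$ primes. Using Lemma 8, replace each guard $\chi(z)$ by a residue formula for
$$k\bmod M<2^{N'}\quad\text{and}\quad\chi(k\bmod M).$$
Running the list for $k=0,\dots,M-1$ still gives $\Pi$.

Every formula can be converted in polynomial time to an equivalent one of logarithmic height [14], and then to NAND gates. Do this to each guard, and replace its instruction $E_{ab}$ by the word $V_{ab}$ of the guard. Treat an unguarded letter as guarded by the true test modulo 2. Finally, split each letter guarded by a test into one copy for each accepted residue.

We obtain a list of polynomial length $K$. Its $j$-th instruction, for $0\le j<K$, applies some $E_{a_jb_j}$ exactly when $k\equiv r_j\pmod{p_j}$, where $p_j\mid M$ and $0\le r_j<p_j$.

**The network.** For each $j$, create an o-block of size $Kp_j$ with one *active* automaton $v_j$, in position $Kr_j+j$. Add o-blocks of sizes $4K$ and $Kp$, for all primes $p\mid M$, containing no active automaton. Since $M$ is even and squarefree, $L=2KM$.

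Choose three inactive automata $u_1,u_2,u_3$, and define
$$R_a(x)=x_{u_a}+\sum_{j:\,a_j=a}x_{v_j},\qquad f_{v_j}(x)=x_{v_j}+R_{b_j}(x).$$
Every inactive automaton $v$ has $f_v(x)=x_v$. All local functions are linear, and the map $R=(R_1,R_2,R_3)$ is surjective.

At substep $Kk+j$, the only active automaton that can be updated is $v_j$. It is updated exactly when $k\equiv r_j\pmod{p_j}$, and its update acts on the registers as $E_{a_jb_j}$.

Let $A$ be the map given by the first $KM$ substeps. The periods of the active automata divide $KM$, so
$$f_\mu=A^2,\qquad R\circ A=\Pi\circ R.$$
Every quantity added to a coordinate is a current register value, and hence a linear function of the initial registers. So $A(x)=x+\Theta(R(x))$ for some linear map $\Theta$.

If $\Phi$ is false, then $\Pi$ is the identity, and $A^2(x)=x+2\Theta(R(x))=x$. If $\Phi$ is true, then $R\circ A^2=\Pi^2\circ R\ne R$. Thus $f_\mu$ is the identity exactly when $\Phi$ is false. ∎
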